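\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\ora}{\overrightarrow}
\newcommand{\strm}{{\rm sm}}
\newcommand{\Pro}{\mathbb{P}}

\title{Feedback arc sets and strong complete minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph with no $K_r$ minor has only linearly many edges. For digraphs with no strong $\ora{K}_r$ minor this is false, because acyclic digraphs can be dense. We show that almost the same bound holds if one counts only the edges that have to be deleted to destroy all directed cycles. Every $n$-vertex digraph with no strong $\ora{K}_r$ minor has a feedback arc set of size $O(rn\log n)$, which is optimal up to the logarithm. Moreover, deleting $r4^rn$ edges leaves strongly-connected components that span no complete $r\times r$ bipartite digraph. This gives a linear bound whenever the underlying graph excludes an induced subdivision of a fixed graph, a setting in which no bound on the minimum out-degree forces even a strong $\ora{K}_3$ minor. Lastly, we show that minimum out-degree $r^2(\log n)^{2+o(1)}$ forces a strong $\ora{K}_r$ minor. These results give partial answers to a problem of Axenovich, Gir\~ao, Snyder and Weber on strong-connectivity, which remains open in general.
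\end{abstract}
\maketitle

\section{Introduction}

Density is the most basic reason for a graph to have a large complete minor. Kostochka~\cite{K} and Thomason~\cite{T} proved that an $n$-vertex graph with no $K_r$ minor has $O(r\sqrt{\log r}\cdot n)$ edges, and this is best possible. We look for a counterpart of this theorem in digraphs.

A digraph $D$ \emph{contains a strong $\ora{K}_r$ minor} if it has $r$ disjoint non-empty vertex sets, called \emph{branch sets}, such that each induces a strongly-connected subdigraph and each sends an edge to every other. We write $\strm(D)$ for the largest such $r$. Jagger~\cite{J} studied how many edges force such a minor. The number is necessarily quadratic, as transitive tournaments show. Axenovich, Gir\~ao, Snyder and Weber~\cite{AGSW} therefore asked which other parameters force $\strm(D)$ to be large, and they considered three.

The first is the dichromatic number. They showed that dichromatic number $r4^r$ suffices. M\'esz\'aros and Steiner~\cite{MS} then reduced the question to Hadwiger's problem for graphs at the cost of a factor of two (see also~\cite{S1}). Together with the recent proof of the linear Hadwiger conjecture~\cite{NS}, this gives a linear bound.

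The second is the minimum out-degree. In tournaments, out-degree of order $r\sqrt{\log r}$ suffices~\cite{AGSW}. In general no bound on the out-degree does, as is shown in~\cite{AGSW} using a construction of Thomassen~\cite{Th}. Regular digraphs of large degree avoid some of these obstructions, by recent work of Steiner~\cite{S2}.

The third is strong-connectivity. It forces strong complete minors in tournaments, and whether it does so in all digraphs is posed as a problem in~\cite{AGSW}.

None of these parameters counts edges, so none of them yields a statement of the same form as the Kostochka--Thomason theorem.

\subsection{Our results}

Let $\beta(D)$ be the smallest size of a \emph{feedback arc set} of $D$, that is, of a set of edges meeting every directed cycle. If $D$ arises from a graph $G$ by replacing each edge with two opposite edges, then $\beta(D)=e(G)$ and $\strm(D)$ is the order of a largest complete minor of $G$. For a transitive tournament, $\beta=0$. So $\beta$ extends the number of edges of a graph and disregards the dense examples above. Our first theorem shows that it controls strong minors in every digraph. Logarithms are to base $2$.

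\begin{theorem}\label{thm:fas}
Let $r\ge 1$ be an integer and let $D$ be a digraph on $n$ vertices. If $\beta(D)>8000\,rn\log n$, then $\strm(D)\ge r$.
\end{theorem}

In particular, more than $8000\,rn\log n$ edge-disjoint directed cycles force a strong $\ora{K}_r$ minor. The bound cannot be lowered below order $r\sqrt{\log r}\cdot n$; see Section~\ref{sec:const}.

We believe that the dependence on $n$ should be linear. The next theorem reduces this to locally sparse digraphs. A \emph{one-way $K_{r,r}$} consists of disjoint sets $A,B$ of $r$ vertices each, together with all edges from $A$ to $B$.

\begin{theorem}\label{thm:biclique}
Let $D$ be a digraph on $n$ vertices with $\strm(D)<r$. Then there is a set $F$ of at most $r4^rn$ edges such that, for every strongly-connected component $C$ of $D-F$, the digraph $D[V(C)]$ contains no one-way $K_{r,r}$.
\end{theorem}

This removes the logarithm for a wide range of digraphs, including those with bounded independence number and those whose underlying graph has no long induced cycle.

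\begin{corollary}\label{cor:induced}
For every graph $H$ and integer $r\ge1$ there is an integer $c$ with the following property. Let $D$ be a digraph on $n$ vertices whose underlying graph has no induced subdivision of $H$. If $\beta(D)>cn$, or if $D$ is $c$-strongly-connected, then $\strm(D)\ge r$.
\end{corollary}

Out-degree cannot replace $\beta(D)/n$ here. There are digraphs of arbitrarily large minimum out-degree that have a chordal underlying graph and no strong $\ora{K}_3$ minor (Proposition~\ref{prop:tree}). Our last theorem shows that any digraph of large out-degree without such minors must have very many vertices.

\begin{theorem}\label{thm:degree}
Let $r\ge1$ be an integer and let $D$ be a digraph on $n\ge16$ vertices. If
\[
\delta^+(D)\ge 36\,r^2(\log n)^2\log\log n,
\]
then $\strm(D)\ge r$.
\end{theorem}

The factor depending on $n$ has to be at least of order $\log n/\log\log n$, again by Proposition~\ref{prop:tree}. A $k$-strongly-connected digraph has minimum out-degree at least $k$, so Theorem~\ref{thm:degree} applies to strong-connectivity too.

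We should say plainly what is not achieved. We do not prove a linear bound on $\beta(D)$ for all digraphs with no strong $\ora{K}_r$ minor. Nor do we settle the problem of~\cite{AGSW} on strong-connectivity. We answer it positively only for the digraphs in Corollary~\ref{cor:induced}, and for those whose connectivity is at least polylogarithmic in their order.

\subsection{Organization}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:prelim} collects the tools that we quote and two lemmas for passing to a well-behaved subdigraph. The lower bounds are in Section~\ref{sec:const}. We prove Theorems~\ref{thm:fas} and~\ref{thm:biclique} and Corollary~\ref{cor:induced} in Section~\ref{sec:fas}, and Theorem~\ref{thm:degree} in Section~\ref{sec:degree}. Section~\ref{sec:final} contains open problems.

\section{Notation and terminology}\label{sec:notation}

Digraphs are finite and have no loops or parallel edges, but may have pairs of opposite edges. Paths, walks and cycles in digraphs are directed. We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhood of $v$, and $\delta^+(D)$ for the minimum out-degree. For disjoint sets $S,T$, we let $e(S,T)$ be the number of edges from $S$ to $T$. A non-empty vertex set is \emph{strongly-connected} if it induces a strongly-connected subdigraph. A set $X$ \emph{dominates} a vertex $y$ if $y$ has both an in-neighbour and an out-neighbour in $X$. A digraph is \emph{$k$-strongly-connected} if it has more than $k$ vertices and stays strongly-connected after the removal of fewer than $k$ vertices.

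A \emph{$p$-random} set contains each vertex independently with probability $p$. Suppose that a property of vertex sets is preserved under adding vertices. We shall use the standard fact that a $p$-random set is then at least as likely to have it as a union of independent $p_i$-random sets with $\sum p_i\le p$.

A digraph with vertex set $V$ and $n\ge2$ vertices is a \emph{$K$-expander} if
\[
\min\{e(S,V\setminus S),\ e(V\setminus S,S)\}\ \ge\ K|S|\log\frac{n}{|S|}
\qquad\text{whenever } 1\le |S|\le n/2 .
\]
Taking $|S|=1$ shows that all in- and out-degrees are at least $K\log n$. In particular, $n>K\log n$.

\section{Preliminaries}\label{sec:prelim}

Recursing along sparse cuts to build a feedback arc set goes back to Leighton and Rao~\cite{LR}. We use this in the form of an extraction lemma, in the spirit of Koml\'os and Szemer\'edi~\cite{KSz}.

\begin{lemma}\label{lem:expander}
Let $K>0$. Every digraph $D$ on $n$ vertices with $\beta(D)>Kn\log n$ has an induced subdigraph that is a $K$-expander.
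\end{lemma}
\begin{proof}
Let $D'$ be a smallest non-empty induced subdigraph with $\beta(D')>KN\log N$, where $N$ is its order. Then $N\ge2$. Partition its vertex set into non-empty sets $S$ and $T$, of sizes $s$ and $t$. Once the edges from $S$ to $T$ are deleted, every cycle lies in $S$ or in $T$. By minimality,
\[
KN\log N<\beta(D')\le Ks\log s+Kt\log t+e(S,T).
\]
Since $N\log N-s\log s-t\log t\ge s\log(N/s)$, we get $e(S,T)\ge Ks\log(N/s)$. The same argument bounds $e(T,S)$.
\end{proof}

Here is the corresponding statement for out-degree.

\begin{lemma}\label{lem:escape}
Let $K>0$. Every digraph $D$ on $n$ vertices has a non-empty induced subdigraph $A$, on $N$ vertices say, such that $\delta^+(A)\ge\delta^+(D)-K\log n$ and every non-empty $S\subseteq V(A)$ contains a vertex with at least $K\log(N/|S|)$ out-neighbours in $V(A)\setminus S$.
\end{lemma}
\begin{proof}
Choose $A$ to maximise $\delta^+(A)-K\log|V(A)|$. Comparison with $D$ gives the first property. Comparison with $A[S]$ gives $\delta^+(A)-\delta^+(A[S])\ge K\log(N/|S|)$, so a vertex of minimum out-degree in $A[S]$ is as required.
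\end{proof}

Let $a,b$ be distinct vertices of a digraph $D$. An \emph{$a$--$b$ separator} is a set $T\subseteq V(D)\setminus\{a,b\}$ that meets every path from $a$ to $b$. Let $R(T)$ be the set of vertices reachable from $a$ in $D-T$. The separator $T$ is \emph{important} if it is inclusion-minimal and there is no $a$--$b$ separator $T'$ with $|T'|\le|T|$ and $R(T)\subsetneq R(T')$. The following bound originates in work of Chen, Liu and Lu~\cite{CLL}; the version for digraphs is in~\cite{CHM}.

\begin{theorem}[\cite{CLL,CHM}]\label{thm:important}
In any digraph there are at most $4^k$ important $a$--$b$ separators of size at most $k$.
\end{theorem}

We need the following consequence. Arguments of this kind are familiar in parameterized complexity; compare the anti-isolation lemma of Pilipczuk and Wahlstr\"om~\cite{PW}.

\begin{lemma}\label{lem:few}
At most $k4^k$ in-neighbours of $b$ belong to an inclusion-minimal $a$--$b$ separator of size at most $k$.
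\end{lemma}
\begin{proof}
Let $T$ be such a separator and let $f\in T\cap N^-(b)$. Among the separators $T'$ with $|T'|\le|T|$ and $R(T')\supseteq R(T)$, choose one with $R(T')$ as large as possible, and subject to this with $|T'|$ as small as possible. Then $T'$ is important. By the minimality of $T$, the vertex $f$ has an in-neighbour in $R(T)\subseteq R(T')$. But $f\notin R(T')$, since $fb$ is an edge. Hence $f\in T'$, and Theorem~\ref{thm:important} gives the bound.
\end{proof}

Finally, we quote a theorem on undirected graphs.

\begin{theorem}[K\"uhn and Osthus~\cite{KO}]\label{thm:KO}
For every graph $H$ and integer $s$ there is $d$ such that every graph of average degree at least $d$ contains $K_{s,s}$ as a subgraph or contains an induced subdivision of $H$.
\end{theorem}

\section{Constructions}\label{sec:const}

Random graphs give graphs with average degree of order $r\sqrt{\log r}$ and no $K_r$ minor (see~\cite{BCE,K,T}). Take disjoint copies of such a graph and replace each edge by two opposite edges. The resulting digraphs have $\strm(D)<r$, while $\beta(D)$ is of order $r\sqrt{\log r}\cdot n$. Thus Theorem~\ref{thm:fas} is tight up to a factor $O(\log n/\sqrt{\log r})$.

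For out-degree we use a rooted tree with edges pointing back to ancestors. This is a well-known type of example; see for instance~\cite{DMMS}.

\begin{construction}
For $d\ge2$, take the rooted tree in which every leaf has depth $d$ and every other vertex has $d$ children. Direct its edges away from the root, and add an edge from each vertex to each of its proper ancestors. Call the resulting digraph $D_d$.
\end{construction}

\begin{proposition}\label{prop:tree}
The digraph $D_d$ has at most $2d^d$ vertices, minimum out-degree $d$ and a chordal underlying graph, and $\strm(D_d)\le2$.
\end{proposition}
\begin{proof}
The order and out-degree are clear. The underlying graph is chordal because the ancestors of any vertex form a clique, so deleting the vertices in order of decreasing depth is a perfect elimination ordering.

Consider the set formed by a vertex $w$ and its descendants. The only edge entering it is the tree edge into $w$. It follows that a strongly-connected set $B$ spans a subtree, with a top vertex $t(B)$.

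Let $B,B'$ be disjoint strongly-connected sets with edges in both directions between them. We may assume that $t(B')$ is not an ancestor of $t(B)$. If an edge from $B$ to $B'$ led to an ancestor of its tail, its head would lie above $t(B)$, and so would $t(B')$. Hence such an edge is a tree edge. So any two branch sets of a strong complete minor are joined by a tree edge. Three disjoint subtrees of a tree cannot be pairwise joined.
\end{proof}

Note that deleting the tree edges makes $D_d$ acyclic, so $\beta(D_d)$ is less than the order of $D_d$.

\section{Strong minors and feedback arc sets}\label{sec:fas}

\subsection{General digraphs}

By Lemma~\ref{lem:expander}, it is enough to find strong minors in expanders. We shall show that a sparse random set of vertices in an expander is likely to contain a strongly-connected set that dominates most vertices. The difficulty is that we control only the number of edges leaving a set, and these may all pass through a few vertices of large degree. The first lemma handles this by truncating the contribution of each vertex.

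Given a vertex set $R$ and a vertex $v$, let $Q^+(v)$ be the set of vertices $y$ such that some path from $v$ to $y$ has all its internal vertices in $R$. In particular, $Q^+(v)$ contains $v$ and $N^+(v)$. Define $Q^-(v)$ in the same way, using paths from $y$ to $v$. In a digraph on $n$ vertices, call $v$ \emph{central for $R$} if $Q^+(v)$ and $Q^-(v)$ both have more than $0.9n$ elements.

\begin{lemma}\label{lem:central}
Let $D$ be a $K$-expander and let $R$ be $p$-random, where $pK\ge200$. Then each vertex is central for $R$ with probability at least $0.999$.
\end{lemma}
\begin{proof}
Let $V=V(D)$ and $n=|V|$. Fix a vertex $v$ and write $Q=Q^+(v)$. By symmetry it suffices to show that $\Pro(|Q|\le0.9n)\le 0.0005$.

We explore $Q$ as follows. Start with $S=\{v\}\cup N^+(v)$. While $S\setminus\{v\}$ has an unexamined vertex, take the first one, $x$ say, in some fixed order. Record $f(x)=|N^+(x)\setminus S|$, reveal whether $x\in R$, and if so add $N^+(x)$ to $S$. The process ends with $S=Q$. For a real number $t>0$ put
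\[
w_t(x)=\frac{\min\{f(x),t\}}{t},\qquad
W_t=\sum_{x\in Q\setminus\{v\}}w_t(x),\qquad
Y_t=\sum_{x\in (Q\cap R)\setminus\{v\}}w_t(x).
\]
The number $w_t(x)\in[0,1]$ is known before we reveal whether $x\in R$. For $w\in[0,1]$ we have
\[
1-p+pe^{-w}\le 1-pw/2\le e^{-pw/2}.
\]
Applying this at each step shows that $\exp(pW_t/2-Y_t)$ has expectation at most $1$. Each examined $x\in R$ adds $f(x)$ new vertices to $S$, so $Y_t\le|Q|/t$. Markov's inequality now gives, for every $h$,
\begin{equation}\label{eq:tail}
\Pro(|Q|\le t\text{ and }W_t\ge h)\le e^{1-ph/2}.
\end{equation}
Observe also that every $x\in Q\setminus\{v\}$ sends at most $f(x)$ edges out of $Q$, and that $v$ sends none.

\begin{claim}\label{claim:weight}
Let $j\ge1$ be an integer and $t=n/2^j$. If $t/2<|Q|\le t$, then $W_t\ge Kj/4$.
\end{claim}
\begin{proof}
Since $t\ge|Q|\ge1$, we have $j\le\log n$. Let $H$ be the set of $x\in Q\setminus\{v\}$ with $f(x)\ge t$. If $|H|\ge|Q|/2$, then
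\[
W_t\ge|H|\ge|N^+(v)|/2\ge Kj/2.
\]
Otherwise, $T=Q\setminus H$ satisfies $t/4<|T|\le t$, so expansion gives $e(T,V\setminus T)\ge Ktj/4$. An edge leaving $T$ either ends in $H$ or leaves $Q$. Therefore
\[
e(T,V\setminus T)\le t|H|+\sum_{x\in T\setminus\{v\}}f(x)=tW_t,
\]
which proves the claim.
\end{proof}

If instead $n/2<|Q|\le0.9n$, then expansion applied to $V\setminus Q$ gives
\[
nW_n\ge e(Q,V\setminus Q)\ge K|V\setminus Q|\ge Kn/10.
\]
Combining this and Claim~\ref{claim:weight} with~\eqref{eq:tail}, we obtain
\[
\Pro(|Q|\le0.9n)\le e^{1-pK/20}+\sum_{j\ge1}e^{1-pKj/8}\le e^{-9}+\sum_{j\ge1}e^{1-25j}<0.0005. \qedhere
\]
\end{proof}

The vertices that join $v$ to $Q^+(v)$ need not lie in a strongly-connected subset of $R$. A second random set takes care of this.

\begin{lemma}\label{lem:dominating}
Let $D$ be a $K$-expander on $n$ vertices and let $R$ be $q$-random, where $qK\ge400$. With probability at least $0.9$, the set $R$ has a strongly-connected subset that dominates at least $0.9n$ vertices.
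\end{lemma}
\begin{proof}
It suffices to prove this for $R'\cup R''$, where $R'$ and $R''$ are independent $p$-random sets and $p=q/2$. The sets $Q^\pm(y)$ and the word `central' will refer to $R'$.

Call a vertex \emph{exceptional} if more than half of its out-neighbours, or more than half of its in-neighbours, are not central. By Lemma~\ref{lem:central} and Markov's inequality, each vertex is exceptional with probability at most $0.004$. So, with probability at least $0.96$, at most $n/10$ vertices are exceptional.

Fix such an $R'$ and consider the following sets:
\begin{itemize}
\item $Q^+(y)\cap Q^-(y')$, for every ordered pair of central vertices $y,y'$;
\item the set of central out-neighbours and the set of central in-neighbours of each vertex that is not exceptional.
\end{itemize}
Sets of the first kind have more than $0.8n$ elements, and $n>K\log n$. So each of these at most $3n^2$ sets has at least $(K/2)\log n$ elements, and misses $R''$ with probability at most $e^{-100\log n}\le n^{-100}$. Hence, with probability at least $0.96$, the set $R''$ meets them all.

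Suppose that it does. The sets of the first kind show that all central vertices of $R'\cup R''$ lie in one strongly-connected component $X$ of $D[R'\cup R'']$. The sets of the second kind show that $X$ dominates every vertex that is not exceptional. Since $0.96^2>0.9$, the lemma follows.
\end{proof}

We can now deduce the first of our theorems.

\begin{proof}[Proof of Theorem~\ref{thm:fas}]
We may assume that $r\ge2$. By Lemma~\ref{lem:expander}, we may also replace $D$ by a $K$-expander with $K=8000r$. Let $n$ now denote its order, so that $n>8000r\log n$.

Place each vertex independently into one of $R_1,\dots,R_{2r}$, with probability $q=1/(20r)$ each, and otherwise into a set $U$. Each $R_i$ is $q$-random, and $qK=400$. By Markov's inequality, $|U|<n/2$ has probability at most $1/5$. So does the event that more than $r$ of the sets $R_i$ fail the conclusion of Lemma~\ref{lem:dominating}. Hence there are disjoint sets $X_1,\dots,X_r,U$ such that $|U|\ge n/2$ and each $X_i$ is strongly-connected and dominates at least $0.9n$ vertices.

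Give each vertex of $U$ a uniformly random label from $[r]$, independently. For $i<j$, at least $0.3n$ vertices of $U$ are dominated by both $X_i$ and $X_j$. The probability that none of them has label $i$ is at most $e^{-0.3n/r}<r^{-2}$. So we may fix a labelling for which this happens for no pair $i<j$.

Let $B_i$ consist of $X_i$ and the vertices with label $i$ that $X_i$ dominates. The sets $B_i$ are disjoint and strongly-connected. For $i<j$, some vertex of $B_i$ is dominated by $X_j$, which gives edges in both directions between $B_i$ and $B_j$.
\end{proof}

\subsection{A linear bound}

The logarithm in Theorem~\ref{thm:fas} appears because a vertex pays for a cut at every level of a recursion. The next lemma avoids this for cuts with few vertices. It deals with all of them at once, at a cost per vertex that does not depend on $n$. The paths it provides lie in the original digraph and may use the deleted edges.

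\begin{lemma}\label{lem:blocks}
Let $k\ge0$ be an integer and put $c_k=2\sum_{j=1}^k j4^j$. Every digraph $D$ on $n$ vertices has a set $F$ of at most $c_kn$ edges with the following property. If $u,v$ lie in the same strongly-connected component of $D-F$, and $T\subseteq V(D)\setminus\{u,v\}$ has size at most $k$, then $D-T$ has a path from $u$ to $v$.
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=0$ take $F=\varnothing$. Let $k\ge1$. By treating the strongly-connected components separately, we may assume that $D$ is strongly-connected.

Fix a vertex $\rho$, and form $D^*$ from $D$ by adding a new vertex $a$ and the edge $a\rho$. Call an edge $fb$ of $D$ \emph{critical} if $f$ belongs to an inclusion-minimal $a$--$b$ separator of size at most $k$ in $D^*$. By Lemma~\ref{lem:few}, there are at most $k4^kn$ critical edges. Let $F_0$ consist of the critical edges, together with the edges that become critical, for the same $\rho$, when all edges of $D$ are reversed. Then $|F_0|\le2k4^kn$.

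\begin{claim}\label{claim:smaller}
Let $u,v$ lie in a strongly-connected component $C$ of $D-F_0$. Suppose that $T\subseteq V(D)\setminus\{u,v\}$ has size at most $k$ and meets every path from $u$ to $v$ in $D$. Then $T\not\subseteq V(C)$.
\end{claim}
\begin{proof}
The set $T$ meets every path from $u$ to $\rho$, or it meets every path from $\rho$ to $v$. The definition of $F_0$ is symmetric, so we may assume the latter. Then $T$ contains an inclusion-minimal $a$--$v$ separator $T'$ of $D^*$. As $D$ is strongly-connected, $T'\neq\varnothing$.

Let $B$ be the set of vertices that can reach $v$ in $D-T'$, and let $fb$ be an edge of $D$ entering $B$. Then $f\in T'$, and $T'$ is an $a$--$b$ separator. By the minimality of $T'$, some path from $a$ to $f$ meets $T'$ only in $f$. This path avoids $B$, since otherwise $a$ could reach $v$ in $D^*-T'$. Appending $fb$ gives a path from $a$ to $b$ that meets $T'$ only in $f$. So every inclusion-minimal $a$--$b$ separator contained in $T'$ includes $f$, and $fb$ is critical.

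Thus no edge of $D-F_0$ enters $B$. Since $v\in B$, it follows that $V(C)\subseteq B$, and so $C$ is disjoint from $T'$.
\end{proof}

Apply the induction hypothesis to each strongly-connected component $C$ of $D-F_0$, obtaining a set $F_C$. Let $F$ be the union of $F_0$ and the sets $F_C$. Then $|F|\le 2k4^kn+c_{k-1}n=c_kn$.

Let $u,v,T$ be as in the statement, and suppose that $D-T$ has no path from $u$ to $v$. For some $C$, the vertices $u,v$ lie in the same strongly-connected component of $C-F_C$. By Claim~\ref{claim:smaller}, $|T\cap V(C)|\le k-1$. The choice of $F_C$ then gives a path from $u$ to $v$ in $C-T$, a contradiction.
\end{proof}

The following observation turns this into a statement about minors.

\begin{lemma}\label{lem:close}
Suppose that $D$ contains a one-way $K_{r,r}$ from $A$ to $B$, and that no set of fewer than $r$ vertices meets all paths from $B$ to $A$. Then $\strm(D)\ge r$.
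\end{lemma}
\begin{proof}
By Menger's theorem there are $r$ disjoint paths from $B$ to $A$. The last vertex of each sends an edge to the first vertex of every one of them, itself included. So their vertex sets are the branch sets of a strong $\ora{K}_r$ minor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:biclique}]
Take $F$ from Lemma~\ref{lem:blocks} with $k=r-1$, and note that $c_{r-1}\le r4^r$. Suppose that $D[V(C)]$ contains a one-way $K_{r,r}$ from $A$ to $B$, for some strongly-connected component $C$ of $D-F$. Any set $T$ of fewer than $r$ vertices misses some $u\in B$ and some $v\in A$, and then $D-T$ has a path from $u$ to $v$. So Lemma~\ref{lem:close} gives $\strm(D)\ge r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:induced}]
By the bipartite Ramsey theorem, there is $s$ such that every orientation of $K_{s,s}$ contains a one-way $K_{r,r}$. Take an integer $d$ from Theorem~\ref{thm:KO} for $H$ and $s$, and put $c=r4^r+d$. Then every induced subdigraph of $D$ whose underlying graph has average degree at least $d$ contains a one-way $K_{r,r}$.

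If $D$ is $c$-strongly-connected, this applies to $D$ itself, and Lemma~\ref{lem:close} gives $\strm(D)\ge r$.

Now suppose that $\strm(D)<r$, and take $F$ from Theorem~\ref{thm:biclique}. For each strongly-connected component $C$ of $D-F$, the underlying graph of $D[V(C)]$ has fewer than $d|V(C)|/2$ edges, so $C$ has fewer than $d|V(C)|$ edges. Every cycle of $D-F$ lies in one of these components. Hence $\beta(D)\le|F|+dn\le cn$.
\end{proof}

\section{Strong minors and out-degree}\label{sec:degree}

Large out-degree does not yield an expander, as the blow-up of a long directed cycle shows. So we replace dominating sets by a one-sided notion.

A vertex $x$ \emph{drains to $t$ through} a set $R$ if there is a walk from $x$ to $t$, with at least one edge, all of whose vertices after the first lie in $R$. This relation is transitive. A set $R$ is \emph{draining}, with \emph{root} $t$, if every vertex of the digraph drains to $t$ through $R$. In that case $t\in R$.

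\begin{lemma}\label{lem:contact}
A digraph with $r^2$ disjoint draining sets contains a strong $\ora{K}_r$ minor.
\end{lemma}
\begin{proof}
Name the sets $R_i$, for $i\in[r]$, and $R_{ij}$, for ordered pairs of distinct $i,j\in[r]$. Let their roots be $t_i$ and $t_{ij}$.

For each pair $(i,j)$, take paths $P$ from $t_i$ to $t_{ij}$ and $P'$ from $t_j$ to $t_{ij}$, with all vertices after the first in $R_{ij}$. Let $w_{ij}$ be the first vertex of $P$ that lies on $P'$. It belongs to $R_{ij}$, so it has a predecessor $a_{ij}$ on $P$. Assign the part of $P$ up to $a_{ij}$ to the index $i$, and the part of $P'$ up to $w_{ij}$ to the index $j$. These two parts are disjoint.

Let $U_i$ consist of $R_i$ and all vertices assigned to $i$. The sets $U_i$ are disjoint. Let $B_i$ be the vertex set of the strongly-connected component containing $t_i$ in the subdigraph induced by $U_i$. A vertex assigned to $i$ can be reached from $t_i$ within $U_i$, and it drains to $t_i$ through $R_i$, so it lies in $B_i$. Hence $a_{ij}w_{ij}$ is an edge from $B_i$ to $B_j$.
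\end{proof}

To find draining sets, we merge partial solutions over logarithmically many rounds. Censor-Hillel, Ghaffari and Kuhn~\cite{CGK} use a similar scheme to pack connected dominating sets in graphs.

\begin{lemma}\label{lem:draining}
Let $n\ge16$ and $K>0$, and let $A$ be a digraph on $N\le n$ vertices with $\delta^+(A)\ge K\log n$. Suppose that every non-empty $S\subseteq V(A)$ contains a vertex with at least $K\log(N/|S|)$ out-neighbours outside $S$. If $pK\ge9\log n\log\log n$, then a $p$-random subset of $V(A)$ is draining with probability at least $1/2$.
\end{lemma}
\begin{proof}
Let $L=\lfloor\log N\rfloor\ge1$. For $0\le i<L$ put
\[
k_i=K\max\{1,L-i-1\},\qquad q_i=\frac{3\log n}{k_i},
\]
and put $q_*=3/K$. Then
\[
q_*+\sum_{i=0}^{L-1}q_i\le\frac{3\log n}{K}\,(3+\ln L)\le\frac{9\log n\log\log n}{K}\le p.
\]
So it suffices to consider the union of independent random sets $R_*,R_0,\dots,R_{L-1}$ with these probabilities. We reveal them in this order. Draining always refers to the union of the sets revealed so far.

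We maintain a partition of $V(A)$, and for each part $B$ a vertex $t_B$ to which every vertex of $B$ drains. Before round $i$, every part will have size at least $2^i$ or more than $N/2$.

With probability at least $1-n^{-2}$, every vertex has an out-neighbour in $R_*$. We then start from the partition into single vertices.

In round $i$, call a part $B$ \emph{small} if $|B|<2^{i+1}$ and $|B|\le N/2$. Every non-empty subset $S$ of a small part has $K\log(N/|S|)\ge k_i$. So each small part can be ordered as $b_1,\dots,b_s$ in such a way that every $b_j$ has at least $k_i$ out-neighbours outside $\{b_j,\dots,b_s\}$. Fix these orderings and then reveal $R_i$. With probability at least $1-ne^{-q_ik_i}\ge1-n^{-2}$, every vertex of every small part has one of these out-neighbours in $R_i$. Suppose that this happens. Following such out-neighbours decreases the index until we leave the part. Thus every vertex of a small part drains to some vertex outside that part.

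It follows that for each small part $B$ there is a part $B'\neq B$ such that $t_B$ drains to $t_{B'}$. Indeed, if $t_B\notin B$, take the part containing $t_B$. If $t_B\in B$, take the part containing a vertex outside $B$ to which $t_B$ drains. Draw an arrow from $B$ to $B'$.

Each part sends at most one arrow, so each weak component of the arrows has a part $B^*$ that can be reached from all its parts. Merge the parts of each component, and use $t_{B^*}$ for the merged part. A new part is either an old part that was not small, or a union of at least two old parts. In both cases its size is at least $2^{i+1}$ or more than $N/2$.

After round $L-1$ every part has more than $N/2$ vertices, because $2^L>N/2$. So there is only one part, and the union of the random sets is draining. The probability of failure is at most $(L+1)n^{-2}\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
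Put $K=18r^2\log n\log\log n$, so that $\delta^+(D)\ge2K\log n$. Lemma~\ref{lem:escape} gives a subdigraph $A$ that satisfies the hypotheses of Lemma~\ref{lem:draining} with $p=1/(2r^2)$. Partition $V(A)$ uniformly at random into $2r^2$ classes. The expected number of classes that are draining in $A$ is at least $r^2$. So for some outcome Lemma~\ref{lem:contact} applies to $A$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:final}

The main question left open is whether the Kostochka--Thomason theorem extends to digraphs in full.

\begin{question}\label{q:linear}
Does every $n$-vertex digraph with no strong $\ora{K}_r$ minor have a feedback arc set of size $O(r\sqrt{\log r}\cdot n)$? Is there at least a bound of the form $f(r)\,n$?
\end{question}

For tournaments the answer is yes. Indeed, repeatedly removing a vertex of minimum out-degree shows that a digraph with $\beta(D)>dn$ has a subdigraph of minimum out-degree greater than $d$, and then the theorem of~\cite{AGSW} on tournaments applies. Proposition~\ref{prop:tree} shows that this route is closed in general. By Theorem~\ref{thm:biclique}, it suffices to answer the second part of Question~\ref{q:linear} for digraphs with no one-way $K_{r,r}$.

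The same digraphs are the remaining case of the problem on strong-connectivity. Suppose that $k\ge r$ and that $D$ is $k$-strongly-connected with $\strm(D)<r$. By Lemma~\ref{lem:close}, $D$ contains no one-way $K_{r,r}$. By Theorem~\ref{thm:degree}, for fixed $r$ it has at least $2^{k^{1/2-o(1)}}$ vertices.

Finally, Theorem~\ref{thm:degree} is unlikely to be sharp in either of its parameters.

\begin{question}
Does minimum out-degree $Cr\log n$, for a large enough absolute constant $C$, force a strong $\ora{K}_r$ minor in every digraph on $n\ge2$ vertices?
\end{question}

A positive answer would imply Theorem~\ref{thm:fas} up to the value of the constant.

\end{document}
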